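\documentclass[11pt]{article}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BSTs}{\mathcal{T}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\title{A Short Proof for Randomized Binary Search under Pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A target is hidden on a line with $n$ nodes, and a seeker who may ask only $k$ comparison queries wants to maximize her worst-case probability of locating it. Caracci, D\"urr and Verschae determined the value of this zero-sum game and an optimal strategy for each player. Their analysis of the hider takes several pages when $2^k-2$ and $n-1$ are coprime.

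We give a short, self-contained proof of their full theorem, for the same strategies. The main step is to study the inverse of the hider's cumulative distribution function. Up to scaling, this inverse is the linear interpolation of a sequence $\floor{s\rho}$, and the hider's optimality follows from the inequality $0\le\floor{\alpha+\beta}-\floor{\alpha}-\floor{\beta}\le 1$.
\end{abstract}

\section{Introduction}

With $k$ comparisons, binary search locates any item of a sorted list of length at most $2^k$. On a longer list every deterministic strategy misses some position. A randomized strategy can still give each position a positive chance of being found, and one may ask how large the smallest of these chances can be made.

This question is a zero-sum game on a path with $n$ nodes. The \emph{hider} picks a node. The \emph{seeker} adaptively queries up to $k$ edges, learning each time on which side the hider is, and wins if the answers leave a single candidate. Caracci, D\"urr and Verschae~\cite{CDV24,CDV25} introduced the game, motivated by the task of tracing a substance in a water network when there is time for only a few tests. They also solved it. For $k\ge2$ and $n>2^k$ the value is $h/w$, where $(h,w)$ is the smallest pair of positive integers with
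\[
h(n-1)-w(2^k-2)\in\{0,1\},
\]
and both players have explicit optimal strategies.

\paragraph*{Related Literature}
Earlier work on searching with edge queries mostly asks that the target always be found. On trees, the worst-case number of queries can be minimized in linear time~\cite{LY01}. When the distribution of the target is known, the expected number of queries can be minimized in quadratic time on a line~\cite{Knuth71}, while on trees this is NP-hard~\cite{CJLM11}. Megow, Stein and Verschae~\cite{MSV26} recently studied search on a line when the distribution is only partly known.

The work closest to ours is that of Caracci et al., and we know of no proof of their theorem by other authors. Our numbering and comparisons refer to their text of June 2024~\cite{CDV24}; we have not compared against the proofs in the proceedings version~\cite{CDV25}. They first characterize all maximal sets of nodes that one search strategy can identify. They then show that gluing two intervals of such a set never decreases the hider's mass in it. In the coprime case this requires locating the heaviest and the lightest interval of each length, by two minimal-counterexample arguments with subcases, and comparing these intervals in three ranges of lengths~\cite[Lemmas 3.6 and 3.7]{CDV24}. Strategies that wrap around the ends of the line need a further lemma.

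We borrow two ideas from elsewhere. The near-additivity of $\floor{s\rho}$ is the classical balance property of mechanical words~\cite[Chapter 2]{Lothaire02}. Testing the subadditivity of a piecewise linear function at the vertices of a planar subdivision is a device of Gomory and Johnson from cutting-plane theory~\cite[Theorem 7]{GJ03}; see also~\cite[Section 2]{BHK15}. We prove below the little that we need of it.

\paragraph*{Our Contribution}
We reprove the main theorem of~\cite{CDV24} (Theorem 3.2 there), together with its running time bounds. The value, the strategies and the idea of gluing intervals are due to Caracci et al. Our contribution is the proof, which uses none of their lemmas.

Let $F$ be the hider's cumulative distribution function, suitably scaled and extended. All that is needed of its shape is
\[
F(a+b)\le F(a)+F(b)\le F(a+b+1).
\]
These inequalities carry the content of the two hard lemmas mentioned above. We obtain both at once by passing to $P=F^{-1}$, for which they say that $P(s+t)-P(s)-P(t)$ lies in $[0,1]$. At integer points this is the floor inequality from the abstract, and it extends to all points by linear interpolation.

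The remaining steps also shrink, because we describe a search strategy by the edges it may query. A count of edges replaces the characterization of maximal sets, and wrapping strategies need no separate bound. The results of~\cite{CDV24} on general trees are independent of this theorem and are not treated here.

Section~\ref{sec:def} defines the game and Section~\ref{sec:line} proves the theorem. The appendix contains the implementation of the seeker's strategy.

\section{Problem Definition}\label{sec:def}

Write $m=n-1$. Let $G$ be the path on $V=\{0,\dots,m\}$, and call $\{i-1,i\}$ \emph{edge $i$}, for $1\le i\le m$. The nodes $1,\dots,m-1$ are the \emph{inner} nodes.

A \emph{search strategy} for a path is a binary tree, defined recursively. It is either a single leaf, or its root queries an edge and its two subtrees are search strategies for the two paths left by deleting that edge. Thus each leaf corresponds to a subpath of $G$. A strategy $T$ \emph{covers} $v$ if one of these subpaths is the single node $v$. Let $C(T)$ be the set of covered nodes, and let $\BSTs_k$ be the set of strategies for $G$ of height at most $k$.

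The seeker chooses a distribution $x$ on $\BSTs_k$, and the hider chooses a distribution $y$ on $V$. The seeker's payoff is the probability that $v\in C(T)$, where $T\sim x$ and $v\sim y$ are independent. Write $y(S)=\sum_{v\in S}y_v$. Averaging shows that any $x$ and $y$ satisfy
\begin{equation}\label{eq:weak}
\min_{v\in V}\ \sum_{T:\,v\in C(T)}x_T\ \le\ \sum_{T\in\BSTs_k}x_T\,y(C(T))\ \le\ \max_{T\in\BSTs_k}\ y(C(T)).
\end{equation}
If the two outer terms agree, then their common value is the \emph{value of the game}, both strategies are optimal, and $(x,y)$ is a Nash equilibrium.

\section{Search on a line}\label{sec:line}

As in~\cite{CDV24}, assume $k\ge2$ and $n>2^k$; for $n\le 2^k$ ordinary binary search always wins. Put $c=2^k-2$ and $d=\gcd(c,m)$, and note that $c+1<m$. Let $w$ be the least positive integer such that $wc$ is congruent to $0$ or $-1$ modulo $m$, and let $h=\lceil wc/m\rceil$. Explicitly,
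\begin{equation}\label{eq:hw}
\begin{aligned}
&\text{if } d>1: && w=m/d,\quad h=c/d;\\
&\text{if } d=1: && 1\le w<m,\quad hm=wc+1.
\end{aligned}
\end{equation}
In both cases $1\le h\le c$ and $hm\le wc+1$.

\paragraph*{Covered Sets and Efficient Strategies}
Let $Q(T)$ be the set of all edges queried somewhere in the tree $T$.

\begin{lemma}\label{lm:edges}
The sets $Q(T)$ with $T\in\BSTs_k$ are exactly the sets of at most $c+1$ edges. A node is covered by $T$ if and only if all its incident edges belong to $Q(T)$.
\end{lemma}
\begin{proof}
A binary tree of height at most $k$ has at most $2^k-1=c+1$ internal vertices. Conversely, given at most $2^k-1$ edges, query a median one. This leaves at most $2^{k-1}-1$ of them on each side, and we recurse. Finally, by induction on $T$, its leaves correspond to the components of $G-Q(T)$.
\end{proof}

Let $B_v\in\BSTs_k$ be the binary search over the $c+1$ edges $v,v+1,\dots,v+c$, where edge numbers and the index $v$ are read modulo $m$. By Lemma~\ref{lm:edges}, $B_1$ covers $0,\dots,c$. For $2\le v<m$, the strategy $B_v$ covers $v,\dots,v+c-1$ if $v+c<m$, and otherwise it covers the $c+1$ nodes $v,\dots,v+c$ taken modulo $n$. These are the \emph{efficient strategies} of~\cite{CDV24}, where $B_1$ is called $T_0$ and $B_v$ is called $T_v$ for $2\le v<m$.

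\paragraph*{The Seeker's Strategy.}
The greedy algorithm of~\cite[Algorithm 1]{CDV24} selects $B_1$ and sets $v=c+1$. As long as $v\notin\{0,1\}$, it selects $B_v$ and replaces $v$ by $(v+c)\bmod m$. It returns the uniform distribution $x$ on the selected strategies.

After $t$ selections we have $v\equiv tc+1\pmod m$, so the algorithm stops after exactly $w$ selections. By the minimality of $w$, no index is repeated. Hence $x$ is uniform on the $w$ strategies $B_{tc+1}$ with $0\le t<w$.

\begin{lemma}\label{lm:seeker}
Under $x$, every node is covered with probability at least $h/w$.
\end{lemma}
\begin{proof}
Write the list of edges $1,\dots,m$ over and over on a tape. The strategy $B_{tc+1}$ uses the edges in the \emph{window} of positions $tc+1,\dots,tc+c+1$. Successive windows overlap in one position. Therefore any position, and any two consecutive positions, among the first $wc+1$ lie in one of our $w$ windows.

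Since $hm\le wc+1$, this part of the tape contains $h$ full copies of the list. In each copy, the edges incident to a given node occupy one position or two consecutive positions. They thus lie in a window, whose strategy covers the node. Different copies give different windows, because a window is shorter than $m$ and so contains no edge twice.
\end{proof}

\begin{corollary}\label{cor:alg}
In the RAM model, a strategy can be sampled from $x$ in $O(\log n)$ time, using one uniform random integer of $O(\log n)$ bits. Each of its queries is then computed in constant time.
\end{corollary}

The proof is in the appendix.

\paragraph*{A Criterion for the Hider.}
The same argument will bound the seeker's payoff for $d>1$ and for $d=1$.

\begin{definition}
A \emph{certificate} is a function $F:\Z_{\ge0}\to\mathbb{R}$ with $F(0)=0$, $F(c)=h$ and $F(m-1)=w$, such that
\begin{equation}\label{eq:key}
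F(a+b)\le F(a)+F(b)\le F(a+b+1)\qquad\text{for all } a,b\in\Z_{\ge0}.
\end{equation}
It \emph{induces} the vector $y$ with $y_0=y_m=0$ and $y_v=(F(v)-F(v-1))/w$ for inner nodes $v$.
\end{definition}

\begin{lemma}\label{lm:criterion}
If $y$ is induced by a certificate, then $y$ is a probability distribution and $y(C(T))\le h/w$ for every $T\in\BSTs_k$.
\end{lemma}
\begin{proof}
Taking $b=0$ in~\eqref{eq:key} shows that $F$ is non-decreasing. So $y\ge0$, and $y(V)=F(m-1)/w=1$.

Split the inner nodes covered by $T$ into maximal runs of consecutive nodes, of lengths $\ell_1,\dots,\ell_q$. We may assume $q\ge1$, since otherwise $y(C(T))=0$. A run of length $\ell$ has $\ell+1$ incident edges, and no edge is incident to two runs. By Lemma~\ref{lm:edges} all these edges are in $Q(T)$, and so
\[
\ell_1+\dots+\ell_q+q\le c+1.
\]
By the left inequality in~\eqref{eq:key}, a run $\{a+1,\dots,a+\ell\}$ has mass $(F(a+\ell)-F(a))/w\le F(\ell)/w$. Using the right inequality $q-1$ times, we get
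\[
w\cdot y(C(T))\le F(\ell_1)+\dots+F(\ell_q)\le F(\ell_1+\dots+\ell_q+q-1)\le F(c)=h.\qedhere
\]
\end{proof}

\paragraph*{Optimality if $n-1$ and $c$ are not coprime.}
For $d>1$, the hider's strategy of~\cite{CDV24} is
\begin{equation}\label{eq:ynot}
y_v=0\ \text{ if $d$ divides $v$},\qquad y_v=\frac{1}{w(d-1)}\ \text{ otherwise}.
\end{equation}

\begin{lemma}\label{lm:notcoprime}
If $d>1$, then the vector~\eqref{eq:ynot} is induced by a certificate.
\end{lemma}
\begin{proof}
Let $F(v)=(v-\floor{v/d})/(d-1)$. Its increments give~\eqref{eq:ynot}. From $c=hd$ and $m=wd$ we get $F(c)=h$ and $F(m-1)=F(m)=w$, and clearly $F(0)=0$. The two inequalities in~\eqref{eq:key} read
\[
\floor{\frac ad}+\floor{\frac bd}\le\floor{\frac{a+b}d}
\qquad\text{and}\qquad
\floor{\frac{a+b+1}d}\le\floor{\frac ad}+\floor{\frac bd}+1.
\]
They hold because the remainders of $a$ and $b$ modulo $d$ have a sum between $0$ and $2d-2$.
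\end{proof}

\paragraph*{The coprime case.}
For $d=1$, the hider of~\cite{CDV24} sets $y_0=y_m=0$ and cuts the inner nodes, from left to right, into segments. Each segment receives mass $1/w$, spread evenly over its nodes. With $r=\floor{c/h}\ge1$, the segment starting at node $v$ has as its length the largest $r^*\in\{r,r+1\}$ that obeys the \emph{segment rule}
\begin{equation}\label{eq:rule}
(v+r^*-1)\,\frac{h}{wc}\le y(\{1,\dots,v-1\})+\frac1w.
\end{equation}

This rule has a closed form, equivalent to~\cite[Lemma 3.5(b)]{CDV24}. Put $p_s=\floor{sc/h}$ for $s\in\Z_{\ge0}$, so that $p_s-p_{s-1}\in\{r,r+1\}$. If the first $s-1$ segments fill the nodes up to $p_{s-1}$, then~\eqref{eq:rule} says $p_{s-1}+r^*\le sc/h$, that is, $r^*\le p_s-p_{s-1}$. By induction, the $s$-th segment is therefore $\{p_{s-1}+1,\dots,p_s\}$. Moreover, by~\eqref{eq:hw},
\begin{equation}\label{eq:ends}
p_0=0,\qquad p_h=c,\qquad p_w=\floor{m-1/h}=m-1,
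\end{equation}
so exactly $w$ segments fill the inner nodes. For instance, if $n=12$ and $k=3$, then $c=6$, $h=5$, $w=9$, and the segments end at $1,2,3,4,6,7,8,9,10$.

\begin{lemma}\label{lm:coprime}
If $d=1$, then the vector given by the segment rule is induced by a certificate.
\end{lemma}
\begin{proof}
Let $P:[0,\infty)\to[0,\infty)$ satisfy $P(s)=p_s$ at the integers and be affine between consecutive integers. It is an increasing bijection; let $F=P^{-1}$. On $[p_{s-1},p_s]$ the function $F$ rises linearly by $1$, so its increments give the vector $y$. By~\eqref{eq:ends} we have $F(0)=0$, $F(c)=h$ and $F(m-1)=w$.

To prove~\eqref{eq:key}, consider
\[
D(s,t)=P(s+t)-P(s)-P(t)\qquad\text{for real } s,t\ge0.
\]
At integer points $D\in\{0,1\}$, since $\floor{\alpha+\beta}-\floor{\alpha}-\floor{\beta}\in\{0,1\}$ for all real $\alpha,\beta$. The lines on which $s$, $t$ or $s+t$ is an integer cut the quadrant into triangles with integer corners. On each triangle, each of $s$, $t$ and $s+t$ stays between two consecutive integers, so $D$ is affine there. Hence $0\le D\le1$ everywhere. At $s=F(a)$ and $t=F(b)$ this reads
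\[
a+b\le P\bigl(F(a)+F(b)\bigr)\le a+b+1,
\]
and applying the increasing function $F$ gives~\eqref{eq:key}.
\end{proof}

The theorem of Caracci, D\"urr and Verschae now follows.

\begin{theorem}
Let $k\ge2$ and $n>2^k$, and let $h,w$ be as in~\eqref{eq:hw}. Then the game has value $h/w$, and the greedy strategy $x$ is optimal for the seeker. For the hider, the distribution~\eqref{eq:ynot} is optimal when $\gcd(c,n-1)>1$, and the distribution given by the segment rule~\eqref{eq:rule} is optimal when $\gcd(c,n-1)=1$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lm:seeker}, the left side of~\eqref{eq:weak} is at least $h/w$. By Lemma~\ref{lm:notcoprime} or Lemma~\ref{lm:coprime}, the stated $y$ is induced by a certificate. By Lemma~\ref{lm:criterion} it is a distribution, and the right side of~\eqref{eq:weak} is at most $h/w$. So both sides equal $h/w$.
\end{proof}

\appendix
\section{Proof of Corollary~\ref{cor:alg}}

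The extended Euclidean algorithm finds $d$, and the inverse of $c$ modulo $m$ if $d=1$, in $O(\log n)$ steps. This gives $w$ and $h$ by~\eqref{eq:hw}. Draw $t$ uniformly from $\{0,\dots,w-1\}$. (If only fair coins are available, rejection sampling does this with $O(\log n)$ flips in expectation.)

Put $v=(tc\bmod m)+1$ and $z=\max\{0,v+c-m\}$. The sampled strategy is $B_v$. For $1\le j\le c+1$, its $j$-th smallest edge is $j$ if $j\le z$, and $v+j-z-1$ otherwise. Binary search on the index $j$ therefore produces each query in constant time.\qed

\end{document}
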